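\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\ch{\operatorname{ch}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Legendrian surfaces of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that certain K3 surfaces, blown up at $24$ points, embed in $\PP^5$ as smooth, linearly normal Legendrian surfaces of degree $24$. In the opposite direction, we prove that a smooth Legendrian surface $X$ of nonnegative Kodaira dimension has degree at most $22\chi(\cO_X)$. In particular, those of Kodaira dimension zero form finitely many families.
\end{abstract}
\maketitle

\section{Introduction}

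Let $(V,\omega)$ be a complex symplectic vector space. A subvariety of $\PP V$ is {\it Legendrian} if its affine cone is Lagrangian at its smooth points. Smooth Legendrian varieties arise from lines on contact Fano manifolds; see \cite{buc2} for a survey. By a theorem of Bryant \cite{bryant}, every smooth projective curve has a Legendrian embedding in $\PP^3$. Surfaces are more constrained. Landsberg and Manivel \cite{LM} found an identity that their Chern classes must satisfy. They also constructed the first inhomogeneous example: a Kummer K3 surface blown up at twelve points, of degree $20$ in $\PP^5$.

Buczy\'nski \cite{buc1,buc2} then showed that a general hyperplane section of a Legendrian variety with at most isolated singularities projects onto a smooth Legendrian variety. This gives many examples, including minimal K3 surfaces of degree $16$. It also recovers the surface of degree $20$, from a threefold with $32$ singular points. The embeddings obtained in this way are not linearly normal.

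As far as we know, $16$ and $20$ were the only degrees known to occur in Kodaira dimension zero. The Chern class identity, however, allows a K3 surface blown up at $3j$ points to have degree $16+j$, for every $j\ge 0$. Ye's recent inequality between the codegree and the number of apparent double points \cite{ye} excludes none of these values. We show that the degree can exceed $20$, and that it is bounded.

\smallskip
In \S 2 we contract the exceptional lines and conics of a Legendrian surface, and push the null-correlation bundle of $\PP^5$ down to a rank four bundle $\cE$. Each contraction lowers $c_2$, so that $\cE$ violates Bogomolov's inequality when the degree is large. In \S 3 we use second fundamental forms to limit how unstable $\cE$ can be. The outcome is the following.

\begin{theo}\label{bound}
A smooth connected Legendrian surface $X\subset\PP^5$ of nonnegative Kodaira dimension has degree at most $22\chi(\cO_X)$.
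\end{theo}

\begin{coro}\label{finite}
Smooth Legendrian surfaces of Kodaira dimension zero form finitely many families. Each is either a blown-up K3 surface of degree at most $44$, or a blown-up Enriques surface of degree at most $22$ (minimal surfaces being allowed).
\end{coro}

This is a Legendrian counterpart of the finiteness theorem of Ellingsrud and Peskine for surfaces in $\PP^4$ \cite{EP}. The idea of constraining a surface through the stability of a restricted homogeneous bundle appears, for line congruences, in work of Dolgachev and Reider \cite{DR}.

\smallskip
In \S 4 we construct the new surfaces. The method of \cite{bryant,LM} carries a conormal variety into projective space by a birational contact map. We use instead a contact map of degree four,
$$\PP^5\dashrightarrow \PP\big(T^*(\PP^1\times\PP^1\times\PP^1)\big),$$
and we take preimages. The role of the Kummer quartic is played by a surface of tridegree $(2,2,2)$ with twelve nodes.

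\begin{theo}\label{main}
There exist K3 surfaces whose blow-up at $24$ distinct points embeds in $\PP^5$ as a smooth, linearly normal Legendrian surface of degree $24$. The exceptional curves are lines. Up to projective equivalence, these surfaces depend on at least five parameters.
\end{theo}

These surfaces are extremal in the following sense. If $c_2(\cE)\ge 0$, for instance if $\cE$ is semistable, then the bound of Theorem \ref{bound} improves to $12\chi(\cO_X)$. Equality then forces a K3 surface blown up at $24$ points, and the surfaces of Theorem \ref{main} attain it, with $c_2(\cE)=0$ (Proposition \ref{twelve}). We have not been able to prove that $c_2(\cE)\ge 0$ always holds. So the largest degree in Kodaira dimension zero, which we expect to be $24$, is only shown to lie between $24$ and $44$.

\section{Chern classes of Legendrian surfaces}

Throughout, $\dim V=6$, and projective bundles parametrize lines. In this section and the next, $X\subset\PP V$ is a smooth connected Legendrian surface of nonnegative Kodaira dimension. We write $h$ for the hyperplane class, $d=h^2$ and $\chi=\chi(\cO_X)$. Recall that $\chi\ge0$. Recall also that on any smooth surface of nonnegative Kodaira dimension, the $(-1)$-curves are finite in number and disjoint, and they are the only irreducible curves of negative canonical degree.

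\subsection{The null-correlation bundle}
Let $\cN=\cO_X(-h)^{\perp}/\cO_X(-h)$, the orthogonal being taken in $V\otimes\cO_X$. This is a symplectic bundle of rank four, with $\ch_2(\cN)=-d$. The Legendrian condition says that $TX(-h)$ is a Lagrangian subbundle of $\cN$, so there is an exact sequence
\begin{equation}\label{seq}
0\to TX(-h)\to\cN\to\Omega^1_X(h)\to 0.
\end{equation}
Taking $\ch_2$ and using Noether's formula gives the identity of \cite[\S 2.2]{LM}, in the form
\begin{equation}\label{ident}
3d+2K_Xh+3K_X^2=24\chi.
\end{equation}

\subsection{Exceptional lines and conics}
Let $\rho_1:X\to X_1$ contract all the $(-1)$-curves that are lines. Let $k_1$ be their number, and put $L_1=\rho_{1*}h$. Next let $\rho_2:X_1\to X_2$ contract all the $(-1)$-curves $e$ with $L_1e=2$, and let $k_2$ be their number. On $X_2$ we put
$$L=\rho_{2*}L_1,\qquad K=K_{X_2},\qquad P=K+L,\qquad \cE=\big((\rho_2\rho_1)_*\cN\big)^{**}.$$
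The sheaf $\cE$ is locally free, and the symplectic form of $\cN$ extends to it. In particular $c_1(\cE)=0$ and $\ch_2(\cE)=-c_2(\cE)$.

\begin{lemm}\label{nef}
The divisor $P$ is ample, $LP>0$, $KP\ge 0$, and $KP+2K^2\ge0$.
\end{lemm}

\begin{proof}
For an irreducible curve $C\subset X_1$, the number $L_1C$ is the degree of its strict transform plus the sum of its multiplicities at the centers of $\rho_1$. So $L_1C\ge1$, and $L_1C\ge2$ if $C$ is a $(-1)$-curve. The same formula holds for $\rho_2$, with the multiplicities counted twice. Hence every irreducible curve $C\subset X_2$ has $LC\ge1$, and $LC\ge3$ if $C$ is a $(-1)$-curve.

It follows that $L+3K$ is nef and that $P$ is positive on all curves. Since $L$ is effective and nonzero, and some multiple of $K$ is effective, we get $LP>0$ and $KP\ge0$. So $P^2>0$, and $P$ is ample by the Nakai--Moishezon criterion. Finally $KP+2K^2=K(L+3K)\ge0$.
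\end{proof}

\begin{lemm}\label{drop}
We have $c_2(\cE)\le d-k_1-k_2$, with equality if $k_2=0$.
\end{lemm}

\begin{proof}
Let $\ell=\PP W$ be a line contracted by $\rho_1$. As $W$ is isotropic, the flag $W\subset W^\perp$ filters $\cN_{|\ell}$, and we get $\cN_{|\ell}\simeq\cO(1)\oplus\cO^2\oplus\cO(-1)$. The subbundle $\cO(1)$ is $T\ell(-h)$, and the projection to $\cO(-1)$ is given by pairing with it.

Let $\cN'$ be the kernel of $\cN\to\cO_\ell(-1)$. Since $\ell^2=-1$, the bundle $\cN'_{|\ell}$ is an extension of $\cO(1)\oplus\cO^2$ by $\cO$, so it is $\cO(1)\oplus\cO^3$. Let $\cN''\supset\cN'$ be the dual of the kernel of $(\cN')^*\to\cO_\ell(-1)$. The same argument shows that $\cN''_{|\ell}$ is trivial. As $\ch_2(\cO_\ell(-1))=-\frac12$, each of the two modifications raises $\ch_2$ by $\frac12$. Perform them along all $k_1$ lines. The resulting bundle is trivial on these lines, so it is the pull-back of a bundle $\cE_1$ on $X_1$ \cite{schw}. This bundle is symplectic, and $c_2(\cE_1)=d-k_1$.

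Now let $e$ be a curve contracted by $\rho_2$. We claim that $\cE_{1|e}$ has a subsheaf of positive degree. There are two possibilities for the strict transform $\tilde e\subset X$.

Suppose that $\tilde e$ is a conic disjoint from the contracted lines, and let $\PP W$ be its plane. Then $W$ is isotropic. Otherwise all the tangent lines of $\tilde e$, being isotropic, would pass through the kernel of $\omega_{|W}$. So $(W\otimes\cO_{\tilde e})/\cO_{\tilde e}(-h)$ is a subbundle of degree two of $\cN_{|\tilde e}=\cE_{1|e}$.

Otherwise $\tilde e$ is a line meeting exactly one contracted line $\ell$, at a point $x$. Then $\cN'_{|\tilde e}$ consists of the sections of $\cN_{|\tilde e}$ whose value at $x$ is orthogonal to $T_x\ell$. Since $T_xX$ is isotropic, it contains $T\tilde e(-h)\simeq\cO(1)$. Hence so does $\cN''_{|\tilde e}=\cE_{1|e}$. This proves the claim.

We have $\cE=(\rho_{2*}\cE_1)^{**}$, and Riemann--Roch gives
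$$c_2(\cE_1)-c_2(\cE)=\chi(\cE)-\chi(\cE_1)=\operatorname{length}(\cE/\rho_{2*}\cE_1)+\operatorname{length}(R^1\rho_{2*}\cE_1).$$
Suppose that $\cE=\rho_{2*}\cE_1$ near the point $\rho_2(e)$. Then near $e$ there is a map $\rho_2^*\cE\to\cE_1$ preserving the symplectic forms. It is an isomorphism, so $\cE_{1|e}$ is trivial, contrary to the claim. Each curve $e$ therefore contributes at least one to the right-hand side.
\end{proof}

\subsection{Numerical consequences}
We have
$$d=L^2-k_1-4k_2,\qquad K_Xh=KL+k_1+2k_2,\qquad K_X^2=K^2-k_1-k_2.$$
Substituting in \eqref{ident}, and then in $P^2=L^2+2KP-K^2$, we obtain
\begin{align}
k_1&=3d-24\chi+k_2+2KP+K^2,\label{k1}\\
P^2&=4d-24\chi+5k_2+4KP.\label{P2}
\end{align}
Together with Lemmas \ref{nef} and \ref{drop}, equation \eqref{k1} yields
\begin{equation}\label{lower}
-c_2(\cE)\ \ge\ 2d-24\chi+2k_2+\tfrac32KP.
\end{equation}

\begin{prop}\label{twelve}
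Suppose that $c_2(\cE)\ge0$. Then $d\le12\chi$. If equality holds, then $d=24$ and $X$ is a K3 surface blown up at $24$ distinct points, whose exceptional curves are lines.
\end{prop}

\begin{proof}
The inequality follows from \eqref{lower}. Equality forces $k_2=KP=0$. Then $K$ is torsion, and $k_1=d=12\chi$ by \eqref{k1}. As $\chi>0$, the surface $X_2$ is a K3 or an Enriques surface.

In the Enriques case, a smooth hyperplane section $C$ of $X$ has degree $12$ and genus $13$. By Clifford's theorem, $h^0(\cO_C(2))\le13$, and $h^0(\cO_C(1))\le6$ because $\cO_C(1)$ is very ample. Hence $h^0(\cO_X(2))\le 1+6+13<21$, and $X$ lies on a quadric. As observed by Buczy\'nski (see \cite{buc2}), the Hamiltonian vector field of this quadric is tangent to the cone over $X$, the cone being Lagrangian. But $X$ has no nonzero vector field. So $X$ lies in an eigenspace of a nonzero element of $\mathfrak{sp}(V)$, hence in a hyperplane $v^\perp$. All the tangent planes of $X$ then contain $[v]$, so $X$ is a cone, which is absurd.
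\end{proof}

\section{Second fundamental forms and instability}

We now bound $-c_2(\cE)$ from above. We work on the complement $U$ of a finite subset of $X_2$, which we identify with an open subset of $X$. We remove further points when convenient, so that saturated subsheaves become subbundles. Sheaves on $U$ have a well-defined degree $\deg=c_1\cdot P$. On $U$, the sequence \eqref{seq} reads
$$0\to T(-L)\to\cE\to\Omega^1(L)\to0 .$$

We use two positivity properties. The first is Miyaoka's theorem \cite{miyaoka}: since $X_2$ is not uniruled and $P$ is ample, every torsion-free quotient of $\Omega^1$ has nonnegative degree. Consequently:
\begin{itemize}
\item[(a)] rank one subsheaves of $T$ have degree $\le0$, rank one subsheaves of $\Omega^1$ have degree $\le KP$, and rank one torsion-free quotients of $T$ have degree $\ge-KP$.
\end{itemize}
The second holds on $U$ as well as on a smooth projective curve:
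\begin{itemize}
\item[(b)] if $A$ is a subbundle of a trivial bundle, every rank one subsheaf of $A^*$ has degree at most $\deg A^*$.
\end{itemize}
Indeed, the quotient is generated by its sections.

\subsection{Isotropic subbundles}
Let $G\subset\cE$ be an isotropic subbundle over $U$. Its preimage $A\subset V\otimes\cO_U$ is isotropic, with $A/\cO(-L)=G$ and $\det A^*=L-\det G$. The second fundamental form of $A$ is the $\cO_U$-linear map
$$\gamma:T\to S^2A^*,\qquad \gamma(v)(a,b)=\omega(\partial_va,b).$$
Let $s$ be a local generator of $\cO(-L)$. Since $X$ is Legendrian, all the quadratic forms $\gamma(v)$ vanish at $s$. Their differentials at $s$ define a map $\beta:G\to\Omega^1(L)$, $a\mapsto\omega(ds,a)$. This is the restriction to $G$ of the projection $\cE\to\Omega^1(L)$, so its kernel lies in $T(-L)$.

\begin{lemm}\label{rank1}
If $G$ has rank one, then $\deg G\le\frac12P^2$.
\end{lemm}

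\begin{proof}
We may assume that $\deg G>0$. By (a), $G$ is not contained in $T(-L)$, so $\gamma\neq0$. A binary quadratic form vanishing at $s$ is divisible by a linear form vanishing at $s$. Hence $\gamma$ factors through a nonzero map $\gamma':T\to G^{-1}\otimes A^*$.

If $\gamma'$ has generic rank two, its determinant is a nonzero section of $K+L-3G$, and $3\deg G\le P^2$. Otherwise its image $I$ has rank one, and (a) and (b) give
$$-KP\le\deg I\le\deg A^*-\deg G=LP-2\deg G.\qedhere$$
\end{proof}

\begin{lemm}\label{rank2}
If $G$ has rank two, then $\deg G\le\max(KP,\frac34P^2)$.
\end{lemm}

\begin{proof}
If $\beta=0$, then $G=T(-L)$ has negative degree. If $\beta$ has generic rank one, we apply (a) to its kernel and its image, and get $\deg G\le-LP+(K+L)P=KP$.

Suppose that $\beta$ has generic rank two. At a general point, $\gamma(T)$ is then a pencil of conics in the plane $\PP A$ meeting transversely at $[s]$. Choose a general smooth curve $\Gamma\in|mP|$ with $m$ large, so that $\Gamma\subset U$. Let $T'\subset S^2A^*_{|\Gamma}$ be the saturation of the image of $T_{|\Gamma}$. It has rank two and degree at least $-K\Gamma$. Put $B=\det A^*$. On the threefold $\PP(A_{|\Gamma})$, the pull-back $\xi$ of the hyperplane class of $\PP V$ is nef, and $\xi^3=B\Gamma$. The base loci of the pencils form the zero scheme $Z$ of a section of $(T')^*\otimes\cO(2\xi)$.

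If the general pencil has no fixed line, then $Z$ has dimension one, because it contains no fiber over $\Gamma$. It contains the section $[s]$, on which $\xi$ has degree $L\Gamma$. Hence
$$L\Gamma\le\xi Z=4B\Gamma-2\deg T'\le(4B+2K)\Gamma.$$
This says that $4\deg G\le(3L+2K)P\le3P^2$.

If the general pencil has a fixed line, the equations of these lines define a line subbundle $\Phi\subset A^*_{|\Gamma}$. By transversality, the general fixed line does not contain $[s]$, so the residual lines do. Thus $T'\otimes\Phi^{-1}$ injects into $G^*_{|\Gamma}$. Taking determinants and using (b), we get
$$(\det G)\Gamma\le2\deg\Phi-\deg T'\le(2B+K)\Gamma.$$
This says that $3\deg G\le(2L+K)P\le2P^2$.
\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume that $d\ge6\chi$. Then $KP\le\frac14P^2$ by \eqref{P2}.

Consider the Harder--Narasimhan filtration of $\cE$ with respect to $P$. Since $\cE$ is self-dual, its slopes, repeated according to rank and divided by $P^2$, have the form
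$$a_1\ge a_2\ge-a_2\ge-a_1.$$
Bogomolov's inequality \cite[Theorem 3.4.1]{HL} states that a torsion-free slope-semistable sheaf $Q$ of rank $r$ satisfies $\ch_2(Q)\le c_1(Q)^2/2r$. The Hodge index theorem gives $c_1(Q)^2\le(\deg Q)^2/P^2$. Summing over the graded pieces of the filtration, we obtain
$$-c_2(\cE)\le(a_1^2+a_2^2)P^2.$$

If $a_1>a_2$, the filtration has a term of rank one, and $a_1\le\frac12$ by Lemma \ref{rank1}. If $a_2>0$, it has a term $G$ of rank two and positive degree. The map $\det G\to\cO$ given by the symplectic form must vanish, so $G$ is isotropic, and $a_1+a_2\le\frac34$ by Lemma \ref{rank2}. In all cases, therefore,
$$0\le a_2\le a_1\le\tfrac12,\qquad a_1+a_2\le\tfrac34.$$
The maximum of $a_1^2+a_2^2$ on this polygon is $\frac5{16}$, attained at $(\frac12,\frac14)$. Now \eqref{P2} and \eqref{lower} give
$$2d-24\chi+2k_2+\tfrac32KP\ \le\ \tfrac5{16}\,(4d-24\chi+5k_2+4KP),$$
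that is, $12d+7k_2+4KP\le264\chi$. Hence $d\le22\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
We have $\chi=2$ for K3 surfaces, $\chi=1$ for Enriques surfaces, and $\chi=0$ for abelian and bielliptic surfaces. Smooth surfaces of bounded degree in $\PP^5$ form finitely many families, and being Legendrian is a closed condition.
\end{proof}

\section{A variant of Bryant's method}

\subsection{The contact cover}
Write $V=U_1\oplus U_2\oplus U_3$ as an orthogonal sum of symplectic planes, and let $\Pi=\PP U_1\times\PP U_2\times\PP U_3$. In this subsection and the next, $\{i,j,k\}=\{1,2,3\}$. Locally on $\PP U_i$, choose an affine coordinate $t_i$ and a generator $u_i(t_i)$ of the tautological bundle with $\omega(u_i,du_i)=dt_i$. For $v=\sum x_iu_i(t_i)$ we have
\begin{equation}\label{contact}
\omega(v,dv)=x_1^2dt_1+x_2^2dt_2+x_3^2dt_3 .
\end{equation}
So the rational map
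$$\varphi:\PP V\dashrightarrow\PP(T^*\Pi),\qquad[v]\mapsto\big(t_1,t_2,t_3,[\textstyle\sum x_i^2dt_i]\big)$$
is independent of the choices and respects the contact structures. On $\{x_1x_2x_3\ne0\}$ it is an \'etale cover, of degree four, of the set of covectors with three nonzero components. With two summands, the same formula defines
$$\varphi_i:\PP(U_j\oplus U_k)\dashrightarrow\PP\big(T^*(\PP U_j\times\PP U_k)\big).$$
On $\{x_jx_k\neq0\}$ this is an \'etale double cover of the set of covectors with two nonzero components.

\subsection{Tetrahedral surfaces}
Let $\Sigma=\{F=0\}\subset\Pi$ be a surface of tridegree $(2,2,2)$. We call it {\it tetrahedral} if the following two conditions hold for each $i$.
\begin{enumerate}
\item The projection $\Sigma\to\PP U_j\times\PP U_k$ is finite.
\item Its discriminant curve, of bidegree $(4,4)$, is a union of four smooth curves of bidegree $(1,1)$, which meet transversely, no three of them at a point.
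\end{enumerate}
We call these curves the branch conics. Double quadrics branched along four conics were studied in \cite{KSTT}; here we need three such structures on the same surface. We prove in \S\ref{example} that tetrahedral surfaces exist.

Let $\Sigma$ be tetrahedral. Its singularities are twelve nodes, and its minimal resolution $S$ is a K3 surface. Let $D$ be the sum of the twelve exceptional curves, and let $f_i$ be the pull-back to $S$ of the class of a point of $\PP U_i$. Then
$$f_i^2=0,\qquad f_if_j=2,\qquad f_iD=0,\qquad D^2=-24.$$
The component $\partial F/\partial t_i$ of $dF_{|\Sigma}$ defines a section of $\cO_S(2f_j+2f_k)$.

\medskip\noindent{\bf Fact 1}. The divisor of this section is $D+R_i$, where $R_i$ is a disjoint union of four smooth rational curves, mapped isomorphically onto the four branch conics in $\PP U_j\times\PP U_k$.

\begin{proof}
Away from the ramification of the $i$-th projection, the section does not vanish. Near a ramification point, $F$ is a unit times $w^2-\Delta(t_j,t_k)$, where $w-t_i$ is a function of $t_j,t_k$. So on $\Sigma$ the section is a unit times $w$. Over a smooth point of $\{\Delta=0\}$, the function $w$ is a local coordinate on $\Sigma$. Over a node we may write $\Delta=ab$ in analytic coordinates. One chart of $S$ is then given by $b=a\lambda^2$, $w=a\lambda$, with $D=\{a=0\}$ and $R_i=\{\lambda=0\}$. The other chart is symmetric.
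\end{proof}

Let $r_i$ be the quotient of $\partial F/\partial t_i$ by a fixed equation of $D$. It is an equation of $R_i$, and on $S$ we have
\begin{equation}\label{relation}
r_1dt_1+r_2dt_2+r_3dt_3=0.
\end{equation}

\medskip\noindent{\bf Fact 2}. The divisors $R_1,R_2,R_3$ are pairwise disjoint.

\begin{proof}
Suppose that $R_i$ and $R_j$ have a common component. Its general point is a smooth point of $\Sigma$, so $r_k\neq0$ there. By \eqref{relation}, $t_k$ is constant on the component, contrary to Fact 1. So there is no common component, and it remains to compute
$$R_iR_j=(2f_j+2f_k-D)(2f_i+2f_k-D)=24-24=0.\qedhere$$
\end{proof}

\medskip\noindent{\bf Fact 3}. The map $S\to\PP(T^*\Pi)$ given by the covector with components $(r_1,r_2,r_3)$ is an embedding. So is the map $R_i\to\PP(T^*(\PP U_j\times\PP U_k))$ given by the covector with components $(r_j,r_k)$.

\begin{proof}
The first assertion is clear over the smooth locus of $\Sigma$. At a node, the three partial derivatives of $F$ are local coordinates on $\Pi$. So the map is the usual embedding of the blow-up of the node.

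Along $R_i$ the functions $r_j,r_k$ do not vanish, by Fact 2, and $r_jdt_j+r_kdt_k$ restricts to zero, by \eqref{relation}. The second map is therefore the conormal lift of the four branch conics. These lifts are disjoint because the conics meet transversely.
\end{proof}

Consider the subbundle $\cA=\bigoplus\cO_S(-f_i)$ of $V\otimes\cO_S$, with local frame $u_1,u_2,u_3$ and fiber coordinates $x_1,x_2,x_3$. Define $X\subset\PP\cA$ by the equations
$$x_i^2r_j=x_j^2r_i\qquad(i\ne j).$$
They say that the covectors $\sum x_i^2dt_i$ and $\sum r_idt_i$ on $\Pi$ are proportional, so they make sense globally. Let $\pi:X\to S$ and $\psi:X\to\PP V$ be the two projections.

\begin{prop}\label{embed}
The surface $X$ is smooth and connected, and $\psi$ is a Legendrian embedding.
\end{prop}

\begin{proof}
By Fact 2, at most one $r_i$ vanishes at any point of $S$. Over the open set where $r_2r_3\ne0$ we may set $x_3=1$, and $X$ is given by
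\begin{equation}\label{local}
x_1^2=r_1/r_3,\qquad x_2^2=r_2/r_3 .
\end{equation}
Since $R_1$ is smooth, $X$ is smooth there, and by symmetry it is smooth everywhere. The map $\pi$ is the quotient by the group $(\ZZ/2)^2$ of sign changes. It is simply ramified along the three disjoint smooth divisors $E_i=\{x_i=0\}$, and $E_i\to R_i$ is an \'etale double cover. The group acts transitively on the components of $X$. Each of its involutions has a fixed point, so it preserves one component, hence all of them since the group is abelian. Thus $X$ is connected.

The complement of $E=E_1+E_2+E_3$ in $X$ is the fiber product of $S\setminus\bigcup R_i$ with $\{x_1x_2x_3\neq0\}\subset\PP V$ over $\PP(T^*\Pi)$. By Fact 3, $\psi$ embeds it in that open subset of $\PP V$. Using $\varphi_i$ and the second half of Fact 3, we see in the same way that $\psi$ embeds $E_i$ in the open subset $\{x_jx_k\ne0\}$ of $\PP(U_j\oplus U_k)$. These four subsets of $\PP V$ are disjoint, so $\psi$ is injective.

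It remains to examine $d\psi$ at a point of $E_i$. The $U_i$-component of $\psi$ is $x_iu_i(t_i)$, and $x_i$ is a local coordinate defining $E_i$. So $d\psi$ sends a vector transverse to $E_i$ to a vector that is not tangent to $\PP(U_j\oplus U_k)$. As $\psi_{|E_i}$ is an immersion into that subspace, $d\psi$ is injective. Hence $\psi$ is an embedding. It is Legendrian by \eqref{contact} and \eqref{relation}.
\end{proof}

\begin{prop}\label{invariants}
The surface $X\subset\PP^5$ has degree $24$ and is linearly normal. The divisor $E$ consists of $24$ disjoint lines of self-intersection $-1$, and contracting them yields a K3 surface.
\end{prop}

\begin{proof}
As the components of $R_i$ are rational, the \'etale cover $E_i\to R_i$ is trivial. So $E_i$ consists of eight disjoint smooth rational curves. We have $K_X=E$, and adjunction shows that each of these curves has self-intersection $-1$. The topological Euler number of $X$ is $4\cdot24-2\cdot24=48$. Contracting $E$ therefore gives a surface with trivial canonical bundle and Euler number $24$, that is, a K3 surface. (Its relation to $S$ is the usual one for a symplectic action of $(\ZZ/2)^2$ \cite{nikulin}.)

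The coordinate $x_i$ is a section of $\cO_X(h-\pi^*f_i)$, so $h=E_i+\pi^*f_i$ for each $i$. For a component $\ell$ of $E_i$ we have $E_j\ell=0$, and $\pi^*f_j\cdot\ell=1$ by Fact 1. Hence $\ell$ is a line. Moreover
$$h^2=(E_1+\pi^*f_1)(E_2+\pi^*f_2)=0+8+8+4\cdot2=24.$$

Put $f=f_1+f_2+f_3$. We have $3h=E+\pi^*f$ and $2h=\pi^*(R_i+2f_i)=\pi^*(2f-D)$, so $h=E+\pi^*(D-f)$. By \eqref{local}, multiplication by the equations of $E_1,E_2,E_3$ and $E$ gives an isomorphism
$$\cO_S(f_1)\oplus\cO_S(f_2)\oplus\cO_S(f_3)\oplus\cO_S(D-f)\simeq\pi_*\cO_X(h).$$
The last summand has no sections, since it has negative degree on the nef class $f$. Also $H^0(S,f_i)=U_i^*$, because $\cO_\Pi(-1,-2,-2)$ and its permutations have no cohomology. Therefore $H^0(X,h)=V^*$.
\end{proof}

As a check, $K_Xh=24$ and $K_X^2=-24$, so \eqref{ident} reads $72+48-72=48$. In the notation of \S 2 we have $k_1=d=24$ and $k_2=0$, hence $c_2(\cE)=0$ by Lemma \ref{drop}.

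\subsection{An explicit equation}\label{example}
Identify each factor of $\Pi$ with the conic $Q=\{a_1^2+a_2^2+a_3^2=0\}\subset\PP^2$. A trilinear form in $a,b,c\in\CC^3$ then defines a surface of tridegree $(2,2,2)$. Choose complex numbers $\sigma,q,r$ with
$$2\sigma^2=-1,\qquad qr=1,\qquad q^2+r^2=\sigma.$$
Note that $(q\pm r)^2=\sigma\pm2\ne0$. Put $\lambda=2q+r$ and $\mu=q+2r$. Indices are now read modulo $3$.

\begin{prop}\label{exists}
The surface $\Sigma_0\subset Q\times Q\times Q$ defined by
$$F=\sum_{i}\,(\lambda\,a_ib_{i+1}+\mu\,a_{i+1}b_i)\,c_{i+2}$$
is tetrahedral.
\end{prop}

\begin{proof}
Since $F(a,b,c)=F(b,c,a)$, it suffices to treat the projection that forgets $c$. Write $F=\sum m_i(a,b)c_i$. The discriminant of this projection is $\Delta=m_1^2+m_2^2+m_3^2$.

\smallskip
{\it Finiteness.} We must show that the $m_i$ have no common zero on $Q\times Q$. As linear forms in $b$, they have determinant
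$$(\lambda^3+\mu^3)\,a_1a_2a_3=9(q+r)(\sigma+1)\,a_1a_2a_3 .$$
At a common zero we may thus assume that $a_3=0$. Then $a_1a_2\neq0$, and $m_1=m_2=0$ forces $b_3=0$. But when $a$ and $b$ are both of the form $(1,\pm\sqrt{-1},0)$, we have $\Delta=m_3^2=-(\lambda\pm\mu)^2$. This is nonzero, since $\lambda+\mu=3(q+r)$ and $\lambda-\mu=q-r$. So the projection is finite, and $\Delta$ is not identically zero on $Q\times Q$.

\smallskip
{\it The four conics.} Let $p=-1/(q+r)$, and define a matrix $g$ by
$$(ga)_i=pa_i+qa_{i+1}+ra_{i+2}.$$
We have $pq+qr+rp=0$, so ${}^tg\,g=(p+q+r)^2I$, where $p+q+r=(\sigma+1)/(q+r)\ne0$. Hence $g$ induces an automorphism of $Q$. Its graph $\Gamma_0$ is a smooth curve of bidegree $(1,1)$. We compute
$$m_3(a,ga)=(2+r^2)a_1^2+(2+q^2)a_2^2-3a_1a_2+(1+2q^2)a_1a_3+(1+2r^2)a_2a_3,$$
and $m_1,m_2$ are obtained by cyclic permutation of the $a_i$. Squaring and adding gives
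\begin{align*}
\Delta(a,ga)={}&(\sigma^2+4\sigma+6)\sum a_i^4+(4\sigma^2+8\sigma+13)\sum a_i^2a_{i+1}^2\\
&+2(\sigma-2)\sum(a_i^3a_{i+1}+a_ia_{i+1}^3)+2(2\sigma^2+\sigma-1)\,a_1a_2a_3\sum a_i.
\end{align*}
Since $2\sigma^2=-1$, this equals
$$\Big(\sum a_i^2\Big)\Big((4\sigma+\tfrac{11}2)\sum a_i^2+2(\sigma-2)\sum a_ia_{i+1}\Big).$$
Thus $\Delta$ vanishes on $\Gamma_0$.

Let $\varepsilon_i$ change the sign of the $i$-th coordinate. As $\Delta(\varepsilon_ia,\varepsilon_ib)=\Delta(a,b)$, the discriminant also vanishes on the graph $\Gamma_i$ of $\varepsilon_ig\varepsilon_i$, for $i=1,2,3$. All the entries of $g$ are nonzero, so these four matrices are pairwise nonproportional. The four graphs are therefore distinct, and they make up the whole discriminant curve.

\smallskip
{\it General position.} The sign changes permute the four conics transitively. The cyclic permutation of coordinates preserves $\Gamma_0$ and permutes the other three transitively. For $\tau^2=-\sigma$, the point $[q:r:\tau]$ lies on $Q$, and
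$$g(q,r,\tau)=(\tau-p)(r,q,-\tau).$$
The two values of $\tau$ give two distinct points of $\Gamma_0$, which are exchanged by $\varepsilon_3$. So both lie on $\Gamma_3$. Since $\Gamma_0\Gamma_3=2$, these two conics meet transversely and only at these points. By symmetry all pairs are transverse.

If there were a triple point, we could assume that it lies on $\Gamma_0\cap\Gamma_3\cap\Gamma_1$. Then $[a_1:a_2]=[a_2:a_3]=[q:r]$, so $a=[q^2:1:r^2]$. This point is not on $Q$, because $q^4+1+r^4=\sigma^2-1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence follows from Propositions \ref{embed}, \ref{invariants} and \ref{exists}. It remains to count parameters.

Surfaces of tridegree $(2,2,2)$ form a $\PP^{26}$. Near $\Sigma_0$, the persistence of a given node is one analytic condition. So the surfaces that keep all twelve nodes form a germ of dimension at least $14$. For such a surface the three projections are still finite, and the discriminant curves are equisingular deformations of the original nodal curves. Each is then still a union of four conics, and the surface is tetrahedral. Since $\dim\operatorname{Aut}\Pi=9$, tetrahedral surfaces depend on at least five parameters modulo $\operatorname{Aut}\Pi$.

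Finally, $X$ spans $\PP V$ and has no nonzero vector field, so its group of projective automorphisms is finite. The decomposition $V=\bigoplus U_i$ is determined by the subgroup of sign changes, and $\Sigma$ is the image of $X$ in $\prod\PP U_i$. Hence a given $X\subset\PP^5$ comes from only finitely many surfaces $\Sigma$, up to $\operatorname{Aut}\Pi$.
\end{proof}

\medskip\noindent{\it Questions}: Does $d\le12\chi(\cO_X)$ hold for every smooth Legendrian surface of nonnegative Kodaira dimension? If so, Theorem \ref{main} gives the largest possible degree in Kodaira dimension zero. Does the Enriques case of Corollary \ref{finite} occur at all?

\begin{thebibliography}{99}

\bibitem{bryant} R. Bryant, {\it Conformal and minimal immersions of compact surfaces into the $4$-sphere}, J. Differential Geom. {\bf 17} (1982), 455--473.

\bibitem{buc1} J. Buczy\'nski, {\it Hyperplane sections of Legendrian subvarieties}, Math. Res. Lett. {\bf 15} (2008); arXiv:math/0701590.

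\bibitem{buc2} J. Buczy\'nski, {\it Algebraic Legendrian varieties}, Dissertationes Math. {\bf 467} (2009); arXiv:0805.3848.

\bibitem{DR} I. Dolgachev and I. Reider, {\it On rank $2$ vector bundles with $c_1^2=10$ and $c_2=3$ on Enriques surfaces}, in Algebraic geometry (Chicago, 1989), Lecture Notes in Math. {\bf 1479}, Springer, 1991.

\bibitem{EP} G. Ellingsrud and C. Peskine, {\it Sur les surfaces lisses de $\PP_4$}, Invent. Math. {\bf 95} (1989), 1--11.

\bibitem{HL} D. Huybrechts and M. Lehn, {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{KSTT} K. Koike, H. Shiga, N. Takayama and T. Tsutsui, {\it Study on the family of K3 surfaces induced from the lattice $(D_4)^3\oplus\langle-2\rangle\oplus\langle2\rangle$}, arXiv:math/0003145.

\bibitem{LM} J.M. Landsberg and L. Manivel, {\it Legendrian varieties}, Asian J. Math. {\bf 11} (2007); arXiv:math/0407279.

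\bibitem{miyaoka} Y. Miyaoka, {\it Deformations of a morphism along a foliation and applications}, in Algebraic geometry (Bowdoin, 1985), Proc. Sympos. Pure Math. {\bf 46}, Part 1, Amer. Math. Soc., 1987, 245--268.

\bibitem{nikulin} V. Nikulin, {\it Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.

\bibitem{schw} R.L.E. Schwarzenberger, {\it Vector bundles on algebraic surfaces}, Proc. London Math. Soc. (3) {\bf 11} (1961), 601--622.

\bibitem{ye} Y.-G. Ye, {\it Legendrian varieties of codegree four, the curvature quartic and Freudenthal triple systems}, arXiv:2612.13558.

\end{thebibliography}

\end{document}
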